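\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\title[Riesz products and double recurrence]{Riesz products and the failure of double recurrence for mixing zero entropy transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kosloff and Sanadhya that double recurrence can fail for mixing transformations of zero entropy along any two injective integer polynomials without constant term, if both are linear or both are non-linear. All the examples come from Gaussian shifts whose spectral measure is a Riesz product. In the non-linear case the proof uses only that the gaps between the iterates tend to infinity.
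\end{abstract}

\maketitle

\section{Introduction}

Let $T,S$ be invertible measure preserving transformations of a probability space $(X,\B,\mu)$, and let $p_1,p_2$ be integer polynomials without constant term. If $T$ and $S$ commute, then every set $A$ of positive measure satisfies
\[
\mu\left(A\cap T^{-p_1(n)}A\cap S^{-p_2(n)}A\right)>0
\]
for some $n\in\N=\{1,2,\ldots\}$. This double recurrence is due to Furstenberg and Katznelson \cite{FK} for linear polynomials and to Bergelson and Leibman \cite{BL} in general. An example of Furstenberg \cite[page 40]{Fur}, with positive entropy, shows that commutativity cannot simply be dropped.

Frantzikinakis and Host \cite[Theorem 1.3]{FH} found that zero entropy of $T$ can replace commutativity when $p_1(n)=n$ and $\deg(p_2)\geq2$. They asked what happens for other pairs of polynomials, both for recurrence and for convergence of the associated averages. Divergent averages were constructed in \cite{HSY1,HSY2,Aus,KS24,Ryz}, and Ryzhikov \cite[Theorem 3]{Ryz} disproved recurrence for the pair $n,n$. Kosloff and Sanadhya then proved the following two theorems.

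\begin{thm}[{\cite[Theorem 1.1]{KS}}]\label{thm:poly}
Suppose that $p_1,p_2:\Z\to\Z$ are injective polynomials of degree at least $2$ which vanish at $0$. Then some standard probability space $(X,\B,\mu)$ carries mixing, zero entropy transformations $T,S$ and a set $A$ of positive measure with
\[
A\cap T^{-p_1(n)}A\cap S^{-p_2(n)}A=\emptyset\qquad\text{for every } n\in\N.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{KS}}]\label{thm:lin}
The same conclusion holds for $p_1(n)=cn$ and $p_2(n)=dn$, where $c,d$ are any non-zero integers.
\end{thm}

In \cite{KS}, Theorem \ref{thm:poly} is proved with skew products. The argument needs the two-dimensional local limit theorem of \cite{KS24}, estimates on the range of the resulting cocycle along polynomial times, and a further analysis of how that cocycle is built. Theorem \ref{thm:lin} is proved there with Gaussian systems, using singular measures with polynomial Fourier decay, Cartesian powers, the Borel--Cantelli lemma and roots of Gaussian automorphisms.

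We prove both theorems without local limit theorems, decay rates, Cartesian powers or roots. Besides basic measure theory and ergodic theory, we quote only the classical criteria for a Gaussian shift to be mixing and to have zero entropy. Both criteria are also used in \cite{KS}.

The idea for Theorem \ref{thm:poly} is as follows. Given a non-linear polynomial $p$, we choose the frequencies of a Riesz product so that, in the corresponding Gaussian process $(Y_j)$, each $Y_{p(n)}$ is correlated with at most two other terms of $(Y_{p(m)})_{m\geq0}$, and only weakly. Although the process has zero entropy, the variable $Y_{p(n)}$ then lands in a fixed short interval with conditional probability at most $1/2$, whatever the values of $Y_{p(0)},\ldots,Y_{p(n-1)}$. So a return at time $p(n)$ requires the $n$-th of a sequence of independent fair coins to show heads. We build $T$ and $S$ on the same coins, with heads and tails exchanged.

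Several ingredients come from earlier work. Flipping every coordinate but one is Furstenberg's device, which also underlies the examples in \cite{FH,KS}. The reflection in Section \ref{sec:lin} is the one in \cite[Section 4]{KS}, which builds on Austin \cite{Aus}. Our changes there are to take a bounded interval for $A$ and to use powers in place of roots. Chandgotia and Weiss \cite{CW} used Gaussian processes and Riesz products to study prediction of zero entropy processes from a subset of the times. The condition that the gaps tend to infinity appears in Ryzhikov's theorem on divergent averages \cite[Theorem 2]{Ryz}. The change of variables in Proposition \ref{prop:coins} is a variant of the Rosenblatt transformation \cite{Ros}.

\subsection{Structure of the paper}
Section \ref{sec:lin} introduces the Gaussian shifts and treats the easier, linear case. Section \ref{sec:poly} proves Theorem \ref{thm:poly} and ends with two extensions, one of which removes injectivity. For completeness, Appendix \ref{app} proves the standard properties of Riesz products that we use.

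\section{Proof of Theorem \ref{thm:lin}}\label{sec:lin}

Let $\sigma$ be a symmetric probability measure on $\R/\Z$, and write $\hs(j)=\int e^{2\pi ijt}\,d\sigma(t)$. There is a unique probability measure $\nu$ on $\R^\Z$ under which the coordinates $Y_j(y)=y_j$ form a centered Gaussian process with $\E(Y_iY_j)=\hs(i-j)$. It is preserved by the shift $(Ry)_j=y_{j+1}$, which we call the \emph{Gaussian shift} of $\sigma$. We use two classical results.
\begin{enumerate}[label=(\alph*)]
\item If $\hs(j)\to0$ as $|j|\to\infty$, then $R$ is mixing \cite[Chapter 14, \S2]{CFS}.
\item If $\sigma$ is singular with respect to Lebesgue measure, then $R$ has zero entropy \cite{dlR}.
\end{enumerate}

Let $0<\eps\leq1/4$ and $r_k=\eps/\sqrt{k}$. Let $N_1,N_2,\ldots$ be positive integers with
\begin{equation}\label{eq:lac}
N_k>3M_{k-1},\qquad\text{where } M_0=0 \text{ and } M_k=N_1+\cdots+N_k.
\end{equation}
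The intervals $I_k:=[N_k-M_{k-1},\,N_k+M_{k-1}]$ are then pairwise disjoint. The following is well known (see \cite[Chapter V, \S7]{Zyg} or Appendix \ref{app}).

\begin{fact}\label{fact:riesz}
The measures $\prod_{k=1}^K\left(1+2r_k\cos(2\pi N_kt)\right)dt$ converge weakly to a symmetric singular probability measure $\sigma$, called a Riesz product. If $|j|\in I_k$, then $0\leq\hs(j)\leq r_k$. If $j\neq0$ and $|j|$ lies in no $I_k$, then $\hs(j)=0$.
\end{fact}

In particular $0\leq\hs(j)\leq\eps$ for all $j\neq0$. By (a) and (b), the Gaussian shift of every such $\sigma$ is mixing and has zero entropy.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Take any of these Riesz products, say with $\eps=1/4$ and $N_k=4^k$. Define $W:\R^\Z\to\R^\Z$ by
\[
(Wy)_j=2\hs(j)y_0-y_j.
\]
Then $(Wy)_0=y_0$ and $W$ is an involution. It preserves $\nu$, since the process $(Y_j\circ W)$ is centered Gaussian with covariance
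\[
\E\big((2\hs(i)Y_0-Y_i)(2\hs(j)Y_0-Y_j)\big)=(4-2-2)\,\hs(i)\hs(j)+\hs(i-j)=\hs(i-j).
\]
Set
\[
T=R^d,\qquad S=WR^cW,\qquad A=\{y:\ 1<y_0<2\}.
\]
Both $T$ and $S$ are isomorphic to non-zero powers of $R$, so they are mixing and have zero entropy. Clearly $\nu(A)>0$. For $y\in A$, $n\in\N$ and $j=cdn$, we have
\[
(T^{cn}y)_0+(S^{dn}y)_0=y_j+(Wy)_j=2\hs(j)y_0<1.
\]
Hence $T^{cn}y$ and $S^{dn}y$ cannot both lie in $A$.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

It is enough to make the intersections in Theorem \ref{thm:poly} null, because they become empty once their union is removed from $A$. We therefore treat sets, maps and $\sigma$-algebras modulo null sets.

Write $\N_0=\N\cup\{0\}$. Call $q:\N_0\to\Z$ \emph{sparse} if it is injective, $q(0)=0$, and for each $L$ only finitely many pairs $m\neq n$ satisfy $|q(m)-q(n)|\leq L$. The polynomials in Theorem \ref{thm:poly} are sparse on $\N_0$, as they are eventually monotone and $|p_i(n+1)-p_i(n)|\to\infty$. The next lemma is proved in Subsection \ref{sub:freq}.

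\begin{lemma}\label{lem:freq}
For every sparse $q$ there are integers $N_k$ satisfying \eqref{eq:lac} such that, for any $0<\eps\leq1/4$, the Riesz product $\sigma$ has the following property. For each $n\in\N_0$ there are at most two $m\in\N_0\setminus\{n\}$ with $\hs(q(m)-q(n))\neq0$.
\end{lemma}

\subsection{Construction of the transformations $T$ and $S$}
Let $(X,\B,\mu)$ be the space $[0,1)^{\N_0}$ with the product of Lebesgue measures. The events $\{x_n<1/2\}$ are the coins mentioned in the introduction.

\begin{prop}\label{prop:coins}
Let $q$ be sparse, $0<a<1/2$ and $A=\{x\in X:\ x_0<a\}$. There is an invertible, mixing, zero entropy transformation $T$ of $(X,\B,\mu)$ such that
\[
T^{-q(n)}A\subset\{x\in X:\ x_n<1/2\}\qquad\text{for every } n\in\N.
\]
\end{prop}

\begin{proof}
Let $\gamma$ be the standard normal law and $\Phi$ its distribution function. Choose $\tau>0$ with $\gamma([-\tau,\tau])=a$. Then choose $\eps\in(0,1/4]$ so small that $\alpha:=\sqrt{1-2\eps}$ satisfies $\gamma([-\tau/\alpha,\tau/\alpha])<1/2$. Among intervals of a given length, the one centered at $0$ has the largest $\gamma$-measure. Therefore
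\begin{equation}\label{eq:short}
\gamma(J)<1/2\quad\text{for every interval $J$ of length at most } 2\tau/\alpha.
\end{equation}
Let $\sigma$ be given by Lemma \ref{lem:freq}, let $(\R^\Z,\nu,R)$ be its Gaussian shift, and put $B=\{|Y_0|<\tau\}$. We obtain $T$ and $A$ by writing $R$ and $B$ in new coordinates.

For every finitely supported real sequence $(w_n)$, Lemma \ref{lem:freq} gives
\[
\Big\|\sum_n w_nY_{q(n)}\Big\|_2^2\geq\sum_nw_n^2-\sum_n\sum_{m\neq n}\hs(q(m)-q(n))\,\frac{w_m^2+w_n^2}{2}\geq(1-2\eps)\sum_nw_n^2.
\]
So $Y_{q(n)}$ is at distance at least $\alpha$ from the span of $Y_{q(0)},\ldots,Y_{q(n-1)}$. The Gram--Schmidt process thus yields orthonormal variables $\xi_0=Y_0,\xi_1,\xi_2,\ldots$ with
\[
Y_{q(n)}=\alpha_n\xi_n+L_n,\qquad \alpha_n\geq\alpha,\qquad L_n\in\operatorname{span}(\xi_0,\ldots,\xi_{n-1}).
\]
For $n\in\N$, put $b_n=-(\tau+L_n)/\alpha_n$ and define $U_n$, with values in $[0,1)$, by
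\begin{equation}\label{eq:U}
U_n=\Phi(\xi_n)-\Phi(b_n)\pmod 1.
\end{equation}
On $R^{-q(n)}B=\{|Y_{q(n)}|<\tau\}$ we have $b_n<\xi_n<b_n+2\tau/\alpha$, so $U_n=\gamma([b_n,\xi_n])$ there. By \eqref{eq:short},
\begin{equation}\label{eq:incl}
R^{-q(n)}B\subset\{U_n<1/2\}\qquad\text{for every } n\in\N.
\end{equation}

The coordinate $U_0$ will hold all the remaining information. Let $\eta=(\eta_i)$ be a countable, possibly empty, family which completes $(\xi_n)_{n\geq0}$ to an orthonormal basis of the closed real span of $\{Y_j: j\in\Z\}$. The members of this basis are jointly Gaussian, hence independent with law $\gamma$, and they generate the whole $\sigma$-algebra of $\R^\Z$. The law of $(\xi_0,\eta)$ has no atoms, and every non-atomic standard probability space is isomorphic to an interval with normalized Lebesgue measure \cite[Theorem 17.41]{Kec}. Apply this separately to that law conditioned on $|\xi_0|<\tau$ and on $|\xi_0|\geq\tau$. We get a variable $U_0$, uniform on $[0,1)$, which generates the same $\sigma$-algebra as $(\xi_0,\eta)$ and satisfies $B=\{U_0<a\}$.

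Let $\F_n$ be the $\sigma$-algebra generated by $\eta,\xi_0,\ldots,\xi_n$. For $n\geq1$, the variable $b_n$ is $\F_{n-1}$-measurable, while $\Phi(\xi_n)$ is uniform and independent of $\F_{n-1}$. Since rotations preserve Lebesgue measure, $U_n$ is also uniform and independent of $\F_{n-1}$. Moreover \eqref{eq:U} recovers $\xi_n$ from $U_n$ and $b_n$, so by induction $U_0,\ldots,U_n$ generate $\F_n$.

Thus the $U_n$ are independent, uniform, and generate the whole $\sigma$-algebra. In other words, $U=(U_n)_{n\geq0}$ is an isomorphism from $(\R^\Z,\nu)$ to $(X,\mu)$. It carries $B$ to $A$, and by \eqref{eq:incl} the transformation $T=URU^{-1}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Fix $0<a<1/2$ and let $A=\{x_0<a\}$. Let $T$ and $T'$ be given by Proposition \ref{prop:coins} for $p_1$ and $p_2$ respectively. Let $\phi:X\to X$ add $1/2$ modulo $1$ to every coordinate except $x_0$. This is a measure preserving involution with $\phi(A)=A$. Hence $S=\phi T'\phi$ is mixing, has zero entropy, and for every $n\in\N$,
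\[
T^{-p_1(n)}A\subset\{x_n<1/2\},\qquad S^{-p_2(n)}A=\phi\big((T')^{-p_2(n)}A\big)\subset\{x_n\geq1/2\}.
\]
These two sets are disjoint.
\end{proof}

\subsection{Proof of Lemma \ref{lem:freq}}\label{sub:freq}
Let $\Lambda=q(\N_0)$. For every $L$, the set $\Lambda$ becomes $L$-separated after finitely many points are removed, so it has density zero in $\Z$.

Suppose that $N_1,\ldots,N_{k-1}$ have been chosen. Let $C_k$ be the set of points of $\Lambda$ at distance at most $2M_{k-1}$ from some other point of $\Lambda$. It is finite because $q$ is sparse. Therefore
\[
D_k=\{|\lambda-\lambda'|:\ \lambda\in C_k,\ \lambda'\in\Lambda\}
\]
has density zero, and its complement in $\N$ contains arbitrarily long intervals. The length $2M_{k-1}$ of $I_k$ does not depend on $N_k$, so we can choose $N_k>3M_{k-1}$ with $I_k\cap D_k=\emptyset$.

Say that two points of $\Lambda$ are \emph{$k$-linked} if their distance lies in $I_k$. By the choice of $N_k$, neither point of a $k$-linked pair belongs to $C_k$. By Fact \ref{fact:riesz}, it suffices to show that each $\lambda\in\Lambda$ is linked to at most one point on each side of it. Suppose instead that $\lambda$ is $j$-linked to $\lambda'$ and $k$-linked to $\lambda''$, where $j\leq k$ and $\lambda',\lambda''$ are distinct points on the same side of $\lambda$.
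\begin{itemize}
\item If $j<k$, then $0<|\lambda-\lambda'|\leq M_j\leq M_{k-1}$, so $\lambda\in C_k$.
\item If $j=k$, then $0<|\lambda'-\lambda''|\leq2M_{k-1}$, so $\lambda''\in C_k$.
\end{itemize}
Both cases are impossible, since $\lambda$ and $\lambda''$ are $k$-linked. \qed

\subsection{Two extensions}
The proof of Theorem \ref{thm:poly} makes $T^{-p_1(n)}A$ and $S^{-p_2(n)}A$ disjoint even before they are intersected with $A$, and it allows any value $\mu(A)\in(0,1/2)$. It also gives a zero entropy counterpart of \cite[Proposition 1.4]{FH} for sparse sequences.

\begin{cor}\label{cor:F}
Let $q_1,q_2$ be sparse and let $F\subset\N$. There are mixing, zero entropy transformations $T,S$ of $(X,\B,\mu)$ and a set $A$ with $0<\mu(A)<1$ such that
$\mu\left(A\cap T^{-q_1(n)}A\cap S^{-q_2(n)}A\right)$
vanishes for $n\in F$ and is at least $1/8$ for $n\in\N\setminus F$.
\end{cor}

\begin{proof}
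Repeat the proof of Theorem \ref{thm:poly} with $a=9/20$, letting $\phi$ change only the coordinates indexed by $F$. For $n\in F$ the argument is the same. For $n\in\N\setminus F$, both $T^{-q_1(n)}A$ and $S^{-q_2(n)}A$ are subsets of $\{x_n<1/2\}$ of measure $a$. Since $\mu(A\cap\{x_n<1/2\})=a/2$, the triple intersection has measure at least $a/2-2(1/2-a)=1/8$.
\end{proof}

\begin{cor}
Let $p_1,p_2:\Z\to\Z$ be any polynomials of degree at least $2$. The conclusion of Theorem \ref{thm:poly} holds if and only if they have no common root in $\N$.
\end{cor}

\begin{proof}
At a common root the triple intersection equals $A$, so the condition is necessary. Conversely, for large $n_0$ the sequences given by $q_i(0)=0$ and $q_i(n)=p_i(n_0+n)$, $n\in\N$, are sparse. Corollary \ref{cor:F} with $F=\N$ gives $T,S,A$ which work for all $n>n_0$. For each $n\leq n_0$ in turn, one of $T^{p_1(n)}$ and $S^{p_2(n)}$ has non-zero exponent and so is ergodic. Call it $V$, and replace $A$ by $A\setminus V^{-1}A$. The new set has positive measure by ergodicity, and it is disjoint from its preimage under $V$.
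\end{proof}

\appendix
\section{Riesz products}\label{app}

We include the usual proof of Fact \ref{fact:riesz}. Singularity is a theorem of Zygmund, and the orthogonality argument below is the classical one found in \cite{Pey}.

\begin{proof}[Proof of Fact \ref{fact:riesz}]
The $K$-th product is even and non-negative, and it equals
\[
\sum_{\delta\in\{-1,0,1\}^K}\Big(\prod_{k=1}^K r_k^{|\delta_k|}\Big)e^{2\pi i(\delta_1N_1+\cdots+\delta_KN_K)t}.
\]
By \eqref{eq:lac}, distinct $\delta$ give distinct frequencies. Hence the product has integral $1$, and each of its Fourier coefficients is eventually constant in $K$. So the measures converge weakly to a symmetric probability measure $\sigma$, with $\hs(j)=\prod_kr_k^{|\delta_k|}$ if $j$ is a finite sum $\sum_k\delta_kN_k$ with $\delta_k\in\{-1,0,1\}$, and $\hs(j)=0$ otherwise. If $k$ is the largest index with $\delta_k\neq0$, then $|j|\in I_k$ and $0\leq\hs(j)\leq r_k$.

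It remains to prove singularity. Put $e_k(t)=e^{2\pi iN_kt}$. Since $\hs(N_k)=r_k$ and $\hs(N_k-N_l)=r_kr_l$ for $k\neq l$, the functions $e_k-r_k$ are orthogonal in $L^2(\sigma)$ and have norm at most $1$. Let $s_K=\sum_{k\leq K}r_k^2$ and $g_K=s_K^{-1}\sum_{k\leq K}r_ke_k$. Then
\[
\int|g_K|^2\,dt=\frac1{s_K}\qquad\text{and}\qquad\int|g_K-1|^2\,d\sigma\leq\frac1{s_K}.
\]
As $s_K\to\infty$, some subsequence of $(g_K)$ tends to $0$ Lebesgue almost everywhere and to $1$ $\sigma$-almost everywhere. Hence $\sigma$ is singular.
\end{proof}

\end{document}
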